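\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\AM}{\mathit{AM}}
\newcommand{\MA}{\mathit{MA}}
\newcommand{\AMA}{\mathit{AMA}}
\newcommand{\NP}{\mathit{NP}}
\newcommand{\IP}{\mathit{IP}}
\newcommand{\F}{\mathbb F_3}
\newcommand{\OI}{\{0,1\}}
\DeclareMathOperator{\supp}{supp}

\title{Nearly linear lower bounds for Arthur-Merlin communication with few layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rigidity of the Walsh--Hadamard matrix has recently yielded polynomial lower bounds for Arthur-Merlin ($\AM$) communication. The rank argument behind them stops at $\sqrt n$ bits, however little Merlin says. We show that if Merlin says little and the players use few rounds, then they must exchange almost $n$ bits.

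In the first part we prove a rigidity theorem in which protocols replace matrices of rank one. If a sum over $\F$ of $2^s$ protocols, each with $R$ rounds and $C$ bits, agrees with the inner product function $\IP$ on two thirds of the inputs, then
\[
s\cdot(s+RC)\in\Omega(n).
\]
For one-way protocols this is tight throughout the range $1\le s\le\sqrt n$. The proof uses OpenAI's theorem on prices of tensors in the plane.

In the second part we apply the trade-off to proof systems.
\begin{itemize}
\item An $\AM$-protocol for $\IP$ of cost $c$, in which every row meets at most $t\ge2$ rectangles, has $c\log t\in\Omega(n)$. The error may be constant, regardless of $t$.
\item A constant-round streaming interactive proof with $n^{o(1)}$ communication needs $n^{1-o(1)}$ memory to verify the second frequency moment or the number of distinct elements. This holds even with private coins and $n^{o(1)}$ passes.
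\item Constant-depth circuits of size $2^{n^{o(1)}}$ cannot approximate $\IP$, even if their inputs are arbitrary one-way protocols of cost $n^{1-\Omega(1)}$.
\end{itemize}
\end{abstract}

\section{Introduction}

The cost of a communication protocol with a prover combines two resources. Informally,
\begin{itemize}
\item Merlin \emph{chooses} one of a number of alternatives;
\item the players \emph{talk} to each other in order to check his choice.
\end{itemize}
How much talking can the choice save? For Merlin-Arthur ($\MA$) protocols the answer is known. Klauck~\cite{K03} showed that $h$ bits of proof reduce the communication needed for $\IP$ by a factor of at most $O(h)$, and Aaronson and Wigderson~\cite{AW09} matched this up to logarithmic factors. Klauck's argument needs the proof to precede the coins. It does not apply to $\AM$~\cite{BFS86} or to longer interactions.

Two lines of work on these stronger models are closest to ours.
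\begin{itemize}
\item G\"o\"os, Pitassi and Watson~\cite{GPW16} analysed $\AM$-protocols whose rectangles do not overlap on $1$-inputs. Gavinsky~\cite{G21} allowed $t$ overlapping \emph{layers}, provided that the soundness error is below $1/t$ times the completeness, and proved a bound of $\Omega(\sqrt n)$ for $\IP$. Tying the error to $t$ keeps the model within reach of discrepancy. In contrast, $\AM$ itself escapes even sign-rank~\cite{BCHTV17}.
\item In 2026 Cao, Qi and Wang~\cite{CQW26} proved that the matrix of $\IP$ cannot be brought to rank $2^{\sqrt n}$ without changing a constant fraction of its entries. Their tool is a theorem of OpenAI on tensors placed in the Euclidean plane, also used by Tomar~\cite{T26}. By Razborov's criterion~\cite{R89}, their result puts $\IP$ outside the polynomial hierarchy, and the same reasoning gives $\AM(\IP)\in\Omega(\sqrt n)$. Rank cannot give more: over $\F$, rank $2^{O(\sqrt n)}$ suffices for constant error~\cite{AW17,CQW26}.
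\end{itemize}

Rank treats the two resources alike. A choice among $2^C$ alternatives and a message of $C$ bits are both charged rank $2^C$. So rigidity says nothing once the players exchange substantially more than $\sqrt n$ bits, even if Merlin sends only poly-logarithmically many.

In the first half of this article (Section~\ref{s:sums}) we charge the two resources separately. We consider sums of $2^s$ protocols with $R$ rounds and $C$ bits each, and show that approximating $\IP$ requires
\[
s\cdot(s+RC)\in\Omega(n).
\]
For one-way protocols, rigidity gives $s+C\in\Omega(\sqrt n)$. We obtain $s\cdot C\in\Omega(n)$ whenever $s\le C$, which is optimal. One end of this trade-off, $s\approx C\approx\sqrt n$, is the rigidity theorem. The other end, $s=1$, is the linear bound on ordinary communication.

In the second half (Section~\ref{s:merlin}) we turn to Merlin. Below, his messages have $h$ bits each, the players use $R$ rounds and $C$ bits, and $k$ and $d$ are constants. We prove the following bounds for $\IP$:
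\begin{center}
\begin{tabular}{ll}
$\AM$ of cost $c$, at most $t$ rectangles per row & $c\log t\in\Omega(n)$\\
public coins, a proof, then hidden coins ($\AMA$) & $h^2RC\in\Omega(n)$\\
$k$-round interactive proofs with private coins & $h^{2k+1}(h+RC)\in\Omega(n)$\\
depth-$d$ circuits of size $2^h$ over protocols & $h^{2d-1}(h+RC)\in\Omega(n)$
\end{tabular}
\end{center}

\paragraph{Why the trade-off is interesting.}
It extends Klauck's principle, that a short proof saves only a small factor, to every constant number of rounds with Merlin and to every level of the polynomial hierarchy. When $h$, $R$ and $\log t$ are in $n^{o(1)}$, all four bounds are optimal up to a factor of $n^{o(1)}$.

Few rounds between the players is exactly the situation of a streaming verifier. With $k$ rounds of interaction, the sum-check protocol verifies the second frequency moment in memory $n/h^k$, up to poly-logarithmic factors~\cite{AW09,CTY11}. Lower bounds for general constant-round verifiers ran into $\AM$~\cite{CCMTV19,GR15}, and rigidity gives only memory $\sqrt n/h^{O(k)}$. We obtain $n/h^{O(k)}$.

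We do not improve the $\sqrt n$ bounds for unrestricted $\AM$ or $\MA$. Also, we count layers over a row, whereas~\cite{G21} counts them over a single input pair. Our lower bounds rely on the price theorem, which we quote from the preprint~\cite{CQW26} as Fact~\ref{f:price}.

\section{Preliminaries and definitions}

Logarithms are to base $2$. We identify a function on $\OI^n\times\OI^n$ with its matrix, and functions are applied to matrices entrywise. The set of non-zero entries of $M$ is $\supp M$. The parameters $s,R,C,h$ in our theorems are at least $1$.

\subsection{Communication complexity}

\paragraph{Communication problems.}
The \emph{inner product function} and its sign matrix are
\[
\IP(x,y)=\bigoplus_{i=1}^n x_iy_i,\qquad H(x,y)=(-1)^{\IP(x,y)}.
\]
Viewing $0$ and $1$ as elements of $\F$, we have $H=1+\IP$.

\paragraph{Communication models.}
We start with the players' own communication.

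\begin{definition}[$(R,C)$-protocol]
An \emph{$(R,C)$-protocol} is a deterministic protocol with $R$ messages, sent alternately by Alice and Bob, starting with Alice. The messages have prescribed lengths, possibly zero, that add up to at most $C$. The receiver of the last message outputs an element of $\F$.
\end{definition}

A protocol with messages of variable length can be padded to this form, multiplying its cost by $O(R)$.

\begin{definition}[Row layer complexity]
An \emph{$\NP$-protocol of cost $c$} is a family of at most $2^c$ rectangles, and it accepts their union. Its \emph{row layer complexity} is at most $t$ if every $x$ belongs to the row sets of at most $t$ of the rectangles.
\end{definition}

An $\AM$-protocol of cost $c$ is a distribution over such families that errs with probability at most $1/3$ on every input. By averaging, one of the families errs on at most a third of all inputs.

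\begin{definition}[$\AMA$-protocol]
An \emph{$\AMA$-protocol with parameters $(h,R,C)$} starts with a public random string $\sigma$ of any length. Merlin, who knows $x$, $y$ and $\sigma$, sends $h$ bits to both players. They then run an $(R,C)$-protocol, determined by $\sigma$, his message and fresh shared coins, and accept or reject.
\end{definition}

\begin{definition}[Interactive proof]
In a \emph{$k$-round interactive proof} the players share a random string $\rho$ that is hidden from Merlin. In round $i$ they send him a challenge $q_i\in\OI^h$. Merlin, who knows $x$ and $y$, returns an answer $a_i\in\OI^h$ to both. The players may talk to each other at any time, and in the end they accept or reject.

For $\pi=(q_1,a_1,\dots,q_k,a_k)$, let $g_{\pi,\rho}(x,y)\in\OI$ indicate that the players, given the answers in $\pi$, issue the challenges in $\pi$ and accept. The proof has \emph{parameters $(h,R,C)$} if every $g_{\pi,\rho}$ is computed by an $(R,C)$-protocol.
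\end{definition}

In the last two models, the acceptance probability under Merlin's best strategy must be at least $2/3$ on $1$-inputs and at most $1/3$ on $0$-inputs.

\subsection{Prices of tensors}

Let $\mathbb K$ be the algebraic closure of $\F$. A \emph{site} is a point of the Euclidean plane that carries a finite-dimensional $\mathbb K$-space with a basis $\{e_a\}$. A \emph{tensor} is an element of the tensor product of the spaces at finitely many sites. A \emph{local map} applies a linear map at each site. A site with a one-dimensional space is \emph{unused}. The distance between sites $X$ and $Y$ is $|XY|$.

For a $2^n\times2^n$ matrix $M$ let
\[
T_M=\sum_{x,y}M(x,y)\;e_x\otimes e_x\otimes e_y\otimes e_y .
\]
We place it at the corners of a rectangle of height $L$ and width $W$, with $x$ at the two left corners and $y$ at the two right corners. Coinciding sites are merged by taking the tensor product of their spaces.

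\begin{fact}[OpenAI; see {\cite[Theorem 2.1 and Section 1.1]{CQW26}}]\label{f:price}
One can assign a \emph{price} to every tensor, with $-\infty$ for the zero tensor, so that the following holds.
\begin{enumerate}
\item[(P1)] Prices add under tensor products, do not increase under local maps, and are not affected by unused sites.
\item[(P2)] The tensor $\sum_{a=1}^q e_a\otimes e_a$ on sites $X,Y$ has price $|XY|\log q$.
\item[(P3)] Suppose that the bases at $X$ and $Y$ carry a $q$-valued label $a$, and that its two values agree throughout the support of the tensor. Appending $e_a$ at a site $Z$ to every term with label $a$ raises the price by at most
\[
\tfrac12\bigl(|XZ|+|YZ|-|XY|\bigr)\log q .
\]
\end{enumerate}
Moreover, the price $P_M(L,W)$ of $T_M$ has these properties.
\begin{enumerate}
\item[(P4)] $P_M(L+L',W+W')\le P_M(L,W)+P_M(L',W')$ for all non-negative arguments, and $P_M(L,0)=L\log|\supp M|$ for $M\ne0$.
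\item[(P5)] For fixed $L,W$ with $L+W>0$, the quantity $2^{P_M(L,W)/(L+W)}$ is subadditive in $M$.
\item[(P6)] $P_M(L,W)\le n\bigl(L+\sqrt{L^2+W^2}\bigr)$, with equality for $M=H$.
\end{enumerate}
\end{fact}

We call the operation in (P3) \emph{copying $a$ from $X,Y$ to $Z$}. It is free when $Z$ lies on the segment $XY$. Property (P5) will be used in the form
\begin{equation}\label{e:sum}
P_{M_1+\dots+M_K}(L,W)\le\max_j P_{M_j}(L,W)+(L+W)\log K .
\end{equation}

\section{Sums of protocols: going beyond rank}\label{s:sums}

The polynomial method expresses a proof system approximately as a sum of simple matrices. Usually these are then broken into matrices of rank one. We keep them whole.

\begin{definition}[$(s,R,C)$-sum]
A matrix over $\F$ is an \emph{$(s,R,C)$-sum} if it is a sum of at most $2^s$ matrices, each computed by an $(R,C)$-protocol.
\end{definition}

For example, a matrix of rank $2^s$ is an $(s,1,2)$-sum, since a matrix of rank one is computed by sending one field element. We will need three closure properties. The last is the approximation of Razborov~\cite{R87} and Smolensky~\cite{S87}.

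\begin{claim}\label{c:closure}
Let $A_1,A_2,\dots$ be $(s,R,C)$-sums.
\begin{enumerate}
\item[(a)] A linear combination of at most $2^h$ of them is an $(s+h,R,C)$-sum.
\item[(b)] For every $\varphi:\F^m\to\F$, the matrix $\varphi(A_1,\dots,A_m)$ is a $(2m(s+1),R,2mC)$-sum.
\item[(c)] If $A_1,\dots,A_K$ are Boolean and $K\le2^h$, then for every $m\ge1$ there is a random Boolean $(2m(s+h+1),R,2mC)$-sum that equals $\bigvee_jA_j$ at each entry with probability at least $1-3^{-m}$.
\end{enumerate}
\end{claim}

\begin{proof}
Part (a) is immediate. For (b), write $\varphi$ as a polynomial with at most $3^m$ monomials of degree at most $2m$, and expand. This gives at most $3^m2^{2ms}$ terms, each a multiple of a product of at most $2m$ protocols. Running these protocols in parallel computes the product in $R$ rounds.

For (c), take $m$ independent uniformly random linear combinations of the $A_j$, and let $\varphi$ indicate that one of them is non-zero. Where all $A_j$ vanish, so do the combinations. Elsewhere they are independent and uniform in $\F$.
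\end{proof}

\subsection{Limitations of sums of protocols}

\begin{theorem}\label{t:main}
Fix $\varepsilon<1/2$. If an $(s,R,C)$-sum differs from $\IP$ on at most an $\varepsilon$-fraction of the inputs, then
\[
s\cdot(s+RC)\in\Omega(n).
\]
\end{theorem}

The proof rests on the following bound on the price of a single protocol.

\begin{lemma}\label{l:protocol}
If $M$ is computed by an $(R,C)$-protocol, then for all $L,W>0$,
\[
P_M(L,W)\le 2nL+RC\cdot\frac{W^2}{L}.
\]
\end{lemma}

The estimate through rank has $CW$ in place of the last term. The lemma is stronger in a thin rectangle, where $W\ll L/R$. Informally, each message crosses the rectangle along an almost vertical path, and (P3) charges only for the detour.

\begin{proof}[Proof of Lemma~\ref{l:protocol}]
Let Alice own the left side $\{0\}\times[-L/2,L/2]$ of the rectangle, and Bob the right side $\{W\}\times[-L/2,L/2]$. Put
\[
\Delta=\frac{L}{2R},\qquad \ell_r=L-2r\Delta\quad(0\le r\le R).
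\]
Let $Z_r^+$ and $Z_r^-$ be the points at heights $\ell_r/2$ and $-\ell_r/2$, on Alice's side for even $r$ and on Bob's side for odd $r$. Thus $Z_0^\pm$ are Alice's corners, and $Z_R^+=Z_R^-$ is a single site. Write $Z_{-1}^\pm$ for Bob's corners. The $r$-th message $m_r=m_r(x,y)$ goes from the owner of $Z_{r-1}^\pm$ to the owner of $Z_r^\pm$. Let $c_r$ be its length.

Start with $\sum_{x,y}e_x\otimes e_x\otimes e_y\otimes e_y$ at the four corners. By (P1) and (P2) its price is $2nL$. Until the final step, our tensor has one term for each pair $(x,y)$. This term has coefficient $1$ and holds at each site a basis vector, indexed by the labels stored there.

For $r=1,\dots,R$ we perform three steps, after which $Z_r^+$ and $Z_r^-$ each store their owner's input together with $m_1,\dots,m_r$.
\begin{enumerate}
\item At $Z_{r-1}^+$ and at $Z_{r-1}^-$, append $m_r$. It is a function of the labels already stored there, so this is a local map.
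\item Copy the receiver's input and $m_1,\dots,m_{r-1}$ from $Z_{r-2}^+,Z_{r-2}^-$ to $Z_r^+$ and to $Z_r^-$. For $r\ge2$ the two sources have stored these labels since the first step of round $r-1$. For $r=1$ they are Bob's corners, which store $y$. Both targets lie on the segment between the sources, so the copying is free.
\item Copy $m_r$ from $Z_{r-1}^+,Z_{r-1}^-$ to $Z_r^+$. If $r<R$, then also copy it from $Z_r^+,Z_{r-1}^-$ to $Z_r^-$.
\end{enumerate}
Only the third step can raise the price. Let
\[
u=|Z_{r-1}^+Z_r^+|=|Z_{r-1}^-Z_r^-|=\sqrt{\Delta^2+W^2},\qquad u'=|Z_{r-1}^-Z_r^+|.
\]
For $r<R$, the two copies cost at most
\[
\tfrac12(u+u'-\ell_{r-1})\,c_r+\tfrac12(\ell_r+u-u')\,c_r=(u-\Delta)\,c_r .
\]
For $r=R$ we have $u'=u$ and $\ell_{R-1}=2\Delta$, so the single copy also costs at most $(u-\Delta)c_R$. Since
\[
u-\Delta\le\frac{W^2}{2\Delta}=\frac{RW^2}{L},
\]
the price after the last round is at most $2nL+RCW^2/L$.

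The site $Z_R^+$ now stores the transcript and the input of the last receiver, which together determine $M(x,y)$. Apply there the linear functional that sends each basis vector to the corresponding output of the protocol. Erase all other auxiliary labels, including $m_1$ at Alice's corners, by the functional that sends every basis vector to $1$. This local map produces $T_M$ and leaves all sites except the corners unused. The bound follows from (P1).
\end{proof}

We now turn to the lower bound itself.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Following~\cite{CQW26}, we write $H=A+E$ with $E$ sparse, and compare prices in a rectangle of height $1$ and width about $1/\sqrt n$. The estimate for $E$ is theirs. The new part is the estimate for $A$.

Applying~\eqref{e:sum} to the $2^s$ summands of $A$ in the whole rectangle would cost more than $s$, which is too much. We therefore apply it in a slice of height $\tau$, where it costs about $s\tau$. Lemma~\ref{l:protocol} then costs about $RC/(n\tau)$. Balancing the two gives the product of $s$ and $RC$.

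\smallskip
\emph{Reducing the error.} Let $A_0$ be the given sum. For $a,b\in\OI^n$ define
\[
A^{a,b}(x,y)=H(x,b)\,H(a,y)\,H(a,b)\,\bigl(1+A_0(x\oplus a,y\oplus b)\bigr).
\]
This is an $(s+1,R,C+1)$-sum, because the sender of the last message can append the sign that depends on his or her input. We have
\[
H(x\oplus a,y\oplus b)=H(x,y)\,H(x,b)\,H(a,y)\,H(a,b).
\]
So for uniformly random $a,b$, each entry of $A^{a,b}$ equals the corresponding entry of $H$ with probability at least $1-\varepsilon$.

Take the majority of sufficiently many independent copies, their number depending only on $\varepsilon$. By Hoeffding's inequality, averaging and Claim~\ref{c:closure}(b), there is an $(s',R,C')$-sum $A$ with $1\le s'\in O(s)$ and $C'\in O(C)$, such that $E=H-A$ satisfies
\[
|\supp E|\le2^{2n-16}.
\]

\smallskip
\emph{The prices of $H$ and $E$.} Assume $n\ge8$ and let $w=\sqrt{8/n}\le1$. By (P6),
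\[
P_H(1,w)=2n+\frac{nw^2}{1+\sqrt{1+w^2}}\ge2n+\frac{8}{1+\sqrt2}>2n+3 .
\]
If $E\ne0$, then (P4), (P6) and the inequality $\sqrt{1/4+w^2}\le1/2+w^2$ give
\[
P_E(1,w)\le P_E(\tfrac12,0)+P_E(\tfrac12,w)\le(n-8)+n(1+w^2)=2n .
\]
This bound also holds for $E=0$. By~\eqref{e:sum},
\[
P_H(1,w)\le\max\{P_A(1,w),P_E(1,w)\}+2,
\]
and therefore
\begin{equation}\label{e:lower}
P_A(1,w)>2n+1 .
\end{equation}

\smallskip
\emph{The price of $A$.} Let $\tau=1/(3s')$. Using (P4), then~\eqref{e:sum} and Lemma~\ref{l:protocol}, we get
\begin{align*}
P_A(1,w)&\le P_A(1-\tau,0)+P_A(\tau,w)\\
&\le2n(1-\tau)+\Bigl(2n\tau+\frac{RC'w^2}{\tau}\Bigr)+(\tau+w)s'\\
&=2n+\tfrac13+s'w+3s'RC'w^2 .
\end{align*}
By~\eqref{e:lower}, one of the last two terms exceeds $1/3$. That is,
\[
s'\cdot\max\{s',RC'\}>\frac1{9w^2}=\frac n{72}.
\]
The theorem follows, as $s'\in O(s)$ and $C'\in O(C)$.
\end{proof}

\subsection{More about sums of protocols}

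For one-way protocols, Theorem~\ref{t:main} cannot be improved. To see this we use a sharpening of a construction of Alman and Williams~\cite{AW17}.

\begin{fact}[{\cite[Lemma 4.1]{CQW26}}]\label{f:parity}
For independent random bits $z_1,\dots,z_m$ with arbitrary means, there is a polynomial over $\F$ with $2^{O(\sqrt m)}$ monomials, each of degree $O(\sqrt m)$, that equals $(-1)^{z_1+\dots+z_m}$ with probability at least $2/3$.
\end{fact}

\begin{claim}\label{c:tight}
For every integer $1\le s\le\sqrt n$, some $(O(s),1,O(n/s))$-sum agrees with $\IP$ on at least two thirds of the inputs.
\end{claim}

\begin{proof}
Split the coordinates into $s^2$ blocks of size at most $2n/s^2$, and let $z_i$ be the inner product on block $i$. For uniformly random inputs these bits are independent. Fact~\ref{f:parity} approximates $H$ by a sum of $2^{O(s)}$ monomials, each involving $O(s)$ blocks. Bob can evaluate a monomial after Alice sends him her $O(n/s)$ bits in those blocks. Subtracting $1$ turns $H$ into $\IP$.
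\end{proof}

\section{On proving nearly linear lower bounds against Merlin}\label{s:merlin}

Each proof in this section turns a protocol or a circuit into a random sum whose error is bounded away from $1/2$. We then fix the randomness by averaging and apply Theorem~\ref{t:main}. We begin with layers.

\begin{theorem}\label{t:AM}
Suppose that an $\NP$-protocol of cost $c$ and row layer complexity at most $t\ge2$ agrees with $\IP$ on at least two thirds of the inputs. Then
\[
c\log t\in\Omega(n).
\]
\end{theorem}

In particular, $\AM$-protocols with quasi-polynomially many rectangles per row need cost $n/\mathrm{polylog}(n)$. This model contains every $\AM$-protocol of poly-logarithmic cost, so neither discrepancy nor sign-rank applies to it~\cite{BCHTV17}. Taking $t=2^c$ recovers $\AM(\IP)\in\Omega(\sqrt n)$.

\begin{proof}
We may assume that $c\ge1$ and $t\le2^c$. Order the rectangles. For $1\le j\le t$, let $g_j(x,y)=1$ if $x$ belongs to the row sets of at least $j$ rectangles and the $j$-th of them contains $(x,y)$. Alice can name that rectangle, or say that it does not exist, so $g_j$ has a $(1,O(c))$-protocol.

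The accepted set is described by $\bigvee_jg_j$. Claim~\ref{c:closure}(c) with $m=2$ gives an $(O(\log t),1,O(c))$-sum with error at most $1/3+1/9$. Hence $(\log t)(\log t+c)\in\Omega(n)$, and $\log t\le c$.
\end{proof}

The same reasoning applies at every level of the polynomial hierarchy.

\begin{theorem}\label{t:circuits}
Fix $d\ge1$. Consider a circuit of depth $d$ with unbounded fan-in AND and OR gates, free negations, and at most $2^h$ gates and inputs. Suppose that each input is a Boolean function computed by an $(R,C)$-protocol. If the circuit agrees with $\IP$ on at least two thirds of the pairs $(x,y)$, then
\[
h^{2d-1}(h+RC)\in\Omega(n).
\]
\end{theorem}

\begin{proof}
Express the AND gates through OR gates and negations $A\mapsto1-A$. Apply Claim~\ref{c:closure}(c) from the bottom up, with $m=3$ at the output gate and $m=\lceil h\rceil+3$ at all other gates. For fixed $(x,y)$, the probability that some approximator errs on the true inputs of its gate is at most $2^h3^{-h-3}+3^{-3}\le2/27$. The total error is at most $1/3+2/27<1/2$.

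At each of the $d-1$ lower levels, the parameters $(s,C)$ become $(O(h(s+h)),O(hC))$. At the output they become $(O(s+h),O(C))$. We obtain an $(O(h^d),R,O(h^{d-1}C))$-sum, and Theorem~\ref{t:main} applies.
\end{proof}

Next we allow coins that Merlin does not see.

\begin{theorem}\label{t:AMA}
Every $\AMA$-protocol for $\IP$ with parameters $(h,R,C)$ satisfies
\[
h^2RC\in\Omega(n).
\]
\end{theorem}

\begin{proof}
Fix $(x,y)$, and let $p_{\sigma,a}$ be the acceptance probability given the public string $\sigma$ and the proof $a$. Choose $\sigma$ at random and choose $\theta$ uniformly in $[0,1]$. For each $a$, sample coins for $O(h)$ independent runs of the verification. Let $g_a$ indicate that at least a $\theta$-fraction of these runs accept. It is computed by an $(R,O(hC))$-protocol.

With probability at least $0.99$, all $2^h$ empirical fractions are within $0.05$ of their expectations $p_{\sigma,a}$. Therefore $\Pr[\bigvee_ag_a=1]$ is within $0.06$ of $\mathbf E_\sigma[\max_ap_{\sigma,a}]$, which is the acceptance probability under Merlin's best strategy. Claim~\ref{c:closure}(c) with $m=3$ gives a random $(O(h),R,O(hC))$-sum with error below $0.44$. Theorem~\ref{t:main} applies.
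\end{proof}

For longer interactions we adapt the simulations of Goldwasser and Sipser~\cite{GS86} and of Babai and Moran~\cite{BM88}. The point to check is that the players' communication $C$ enters only linearly and does not affect the number of summands.

\begin{theorem}\label{t:IP}
Fix $k\ge1$. Every $k$-round interactive proof for $\IP$ with parameters $(h,R,C)$ satisfies
\[
h^{2k+1}(h+RC)\in\Omega(n).
\]
\end{theorem}

\begin{proof}
For a transcript $\pi$ of $i\le k$ rounds, define a function $V_\pi$ of $(x,y)$ by
\[
V_\pi=\Pr_\rho[g_{\pi,\rho}=1]\quad(i=k),\qquad
V_\pi=\sum_q\max_aV_{\pi qa}\quad(i<k).
\]
A deterministic strategy of Merlin is accepted with probability $\sum_\pi V_\pi$, where $\pi$ ranges over the full transcripts consistent with the strategy. Optimising the answers from the last round backwards shows that his best acceptance probability is $V_\emptyset$.

Choose $\eta>0$ with $(1+\eta)^{k+1}=2$, and put
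\[
\gamma=\frac{e^{-1}-e^{-1-\eta}}{10},\qquad
\lambda_i=(1+\eta)^{k+1-i},\qquad
\theta_i=\tfrac13\bigl(\gamma2^{-h}\bigr)^i .
\]
Let $\delta_0=1/3$, and let $\delta_i=\gamma2^{-2h}$ for $i\ge1$.

By downward induction on $i$, we construct a \emph{test} $B_{\pi,\theta}$ for every $\pi$ of $i$ rounds and every $\theta\ge\theta_i$. The test is a random Boolean $(s_i,R,C_i)$-sum. At each $(x,y)$, except with probability $\delta_i$, it equals $0$ if $V_\pi\le\theta$ and equals $1$ if $V_\pi\ge\lambda_i\theta$.

We first construct a random list of Boolean sums. The probability $p$ that some member of the list equals $1$ at $(x,y)$ will satisfy
\begin{equation}\label{e:gap}
\begin{aligned}
p&\le1-e^{-1}+2\gamma&&\text{if }V_\pi\le\theta,\\
p&\ge1-e^{-1-\eta}-2\gamma&&\text{if }V_\pi\ge\lambda_i\theta .
\end{aligned}
\end{equation}

Suppose that $i=k$. Draw $K$ from the Poisson distribution with mean $1/\theta$, and list $g_{\pi,\rho}$ for $K$ independent choices of $\rho$. Some member equals $1$ with probability $1-e^{-V_\pi/\theta}$. If $K>1/(\gamma\theta)$, which has probability at most $\gamma$, use the empty list instead. Then~\eqref{e:gap} holds, and the list has length at most $1/(\gamma\theta_k)\in2^{O(h)}$.

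Now suppose that $i<k$. For each challenge $q$ draw an independent exponential variable $\xi_q$ with mean $1$. If some $\xi_q$ is below $\gamma2^{-h}$, which has probability at most $\gamma$, use the empty list. Otherwise $\theta\xi_q\ge\theta_{i+1}$ for all $q$, and we list the $2^{2h}$ tests $B_{\pi qa,\,\theta\xi_q}$.

Except with probability $\gamma$, none of these tests errs at $(x,y)$. Write $U_q=\max_aV_{\pi qa}$. In the absence of errors, some test equals $1$ only if $U_q>\theta\xi_q$ for some $q$. Conversely, some test equals $1$ whenever $U_q\ge\lambda_{i+1}\theta\xi_q$ for some $q$. For every $u>0$,
\[
\Pr[\exists q:\ U_q\ge u\xi_q]=1-\prod_qe^{-U_q/u}=1-e^{-V_\pi/u}.
\]
Taking $u=\theta$ and $u=\lambda_{i+1}\theta$ gives~\eqref{e:gap}.

In both cases, a uniformly random $\F$-linear combination of the list is non-zero at $(x,y)$ with probability $2p/3$. The two bounds in~\eqref{e:gap} differ by $6\gamma$, a positive constant. Take $m\in O(\log(1/\delta_i))$ such combinations, using independent lists. Let $B_{\pi,\theta}$ indicate that the fraction of non-zero values exceeds $2/3$ times the average of the two bounds. By Hoeffding's inequality, this test errs with probability at most $\delta_i$.

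It remains to track the parameters. We have $m\in O(h)$ for $i\ge1$ and $m\in O(1)$ for $i=0$. By Claim~\ref{c:closure}(a) and (b),
\[
s_i\in O(h^{k-i+2}),\qquad C_i\in O(h^{k-i+1}C)\qquad(1\le i\le k),
\]
and so $s_0\in O(h^{k+1})$ and $C_0\in O(h^kC)$. Since $\lambda_0=2$, the test $B_{\emptyset,1/3}$ computes $\IP$ with error at most $1/3$. Theorem~\ref{t:main} completes the proof.
\end{proof}

Finally, consider a streaming verifier with $v$ bits of memory that makes $p$ passes over its input. It has free access to a secret random string, and it may interact with the prover at any time. The prover knows the whole stream in advance. The verifier outputs a number or rejects. With the honest prover it must output the correct number with probability at least $2/3$. With any prover it may output a wrong number with probability at most $1/3$.

\begin{corollary}
Fix $k\ge1$. Suppose that such a verifier, using $k$ rounds of $h$-bit challenges and answers, computes the exact number of distinct elements, or the exact second frequency moment, of streams of at most $2n$ items from $\{1,\dots,n\}$. Then
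\[
h^{2k+1}\bigl(h+p^2(v+\log n)\bigr)\in\Omega(n).
\]
In particular, $h,p\le n^{o(1)}$ implies $v\ge n^{1-o(1)}$.
\end{corollary}

\begin{proof}
We may assume $h\le n$. View $x$ and $y$ as sets, and let the stream list the elements of $x$ followed by those of $y$. The two quantities equal $|x|+|y|-|x\cap y|$ and $|x|+|y|+2|x\cap y|$, respectively. The players accept if the verifier outputs a value that corresponds to an odd $|x\cap y|$. This is an interactive proof for $\IP$.

For fixed $\pi$ and $\rho$, they compute $g_{\pi,\rho}$ by passing the verifier's memory to each other $2p-1$ times. Each message carries $O(\log n)$ further bits: the value $|x|$, the current positions in the stream and in $\pi$, and whether all challenges so far have matched $\pi$. Theorem~\ref{t:IP} applies with $R=2p-1$ and $C\in O(p(v+\log n))$.
\end{proof}

\section{Conclusions}

We have separated the cost of Merlin's choices from the cost of checking them, in models where rank charges both equally.
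\begin{itemize}
\item We have determined, up to constant factors, the trade-off between the logarithm of the number of one-way protocols in a sum that approximates $\IP$ and their cost.
\item We have derived nearly linear lower bounds for $\AM$ with few layers per row, for constant-round interactive proofs with short messages, and for constant-depth circuits over protocols.
\end{itemize}

The following questions remain open.
\begin{itemize}
\item Does Theorem~\ref{t:AM} hold when $t$ bounds only the number of rectangles over each input pair, as in~\cite{G21}?
\item Can the factor $R$ be removed from Theorem~\ref{t:main}? It would suffice to remove it from Lemma~\ref{l:protocol}.
\item Is $\AM(\IP)\in\Omega(n)$, and does disjointness require super-logarithmic $\AM$-communication? Sums of protocols cannot settle either question: for $\IP$ by Claim~\ref{c:tight}, and for disjointness because Claim~\ref{c:closure}(c) approximates it by an $(O(\log n),1,O(1))$-sum.
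\item Is there an explicit function of $\MA$-complexity $\omega(\sqrt n)$?
\end{itemize}

\end{document}
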